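\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{comments}{Comments}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\title[Finite determinacy by Lie algebras of vector fields]{Finite determinacy of analytic varieties\\ by their Lie algebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
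Hauser and M\"uller proved that a reduced germ $X\subset(\C^n,0)$, $n\ge3$, is determined by the topological Lie algebra of its tangent vector fields. We show that the abstract Lie algebra of their jets of a finite order along the singular locus suffices, for every $n$. In particular, an isolated singularity of any codimension is determined by one finite dimensional quotient of its tangent algebra. So is every holonomic or weighted homogeneous germ without smooth factor. For hypersurfaces the jets of order one along $X$ suffice, and those of order zero do not: there are nonisomorphic surfaces in $(\C^3,0)$ whose local rings have the same Lie algebra of derivations.
\end{abstract}

\maketitle

A singularity can be recovered from the Lie algebra of the vector fields tangent to it. This algebra is infinite dimensional, and we ask how much of it is needed. We shall see that a jet of finite order along the singular locus is always enough, and that for large classes of singularities a jet at the origin will do.

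Let $\OO$ be the algebra of analytic function germs on $(\C^n,0)$, $n\ge1$, with maximal ideal $\fm$, and put $\D=\Der\OO$. A \emph{germ} $X\subset(\C^n,0)$ will be analytic, reduced, and different from $\emptyset$ and $(\C^n,0)$. It need not be irreducible or equidimensional. Its ideal $I_X$ and its \emph{tangent algebra} $\D_X$ determine each other \cite[\S3]{HM1}:
\begin{equation}\label{ann}
\D_X=\{D\in\D,\ D(I_X)\subset I_X\},\qquad I_X=\{g\in\OO,\ g\D\subset\D_X\}.
\end{equation}
An automorphism $\phi$ of $(\C^n,0)$ acts on $\D$ by $\phi^*D=\phi^*\circ D\circ(\phi^*)^{-1}$. Homomorphisms are $\C$-linear, and are not assumed to be continuous.

Our starting point is Theorem 2 of Hauser and M\"uller \cite{HM1}, see also \cite{HM2}: for $n\ge3$, each isomorphism $\D_Y\to\D_X$ of topological Lie algebras is of the form $\phi^*$ with $\phi(X)=Y$. Omori \cite{O} had treated weighted homogeneous germs. Reconstruction theorems which need no topology are due, in various settings, to Grabowski \cite{G}, Razmyslov \cite{Ra}, Skryabin \cite{Sk} and Siebert \cite{Si}. These results use an infinite dimensional algebra. The finite dimensional Lie algebra of derivations of the moduli algebra separates the members of certain families of isolated hypersurface singularities \cite{SY}, but it is not a complete invariant \cite{EK}.

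Call a germ $Z\subset X$ \emph{invariant} if $\D_X\subset\D_Z$. Examples are $X$, its components, and $\Sing X$ if $X$ is singular. The origin is invariant precisely when $X$ has no smooth factor of positive dimension \cite{Ro}. For invariant $Z$, the $k$-jets along $Z$ of tangent fields form a Lie algebra
\[
J^k_Z\D_X=\D_X/(\D_X\cap I_Z^{k+1}\D).
\]
For $Z=\{0\}$ it is finite dimensional and is written $J^k_0\D_X$. We study two questions.

\smallskip
$\bullet$ For which $Z$ is $X$ determined by a single algebra $J^k_Z\D_X$?

$\bullet$ For a hypersurface and $Z=X$, which order $k$ is needed?

\section{Singularities are determined by a finite jet of their tangent algebra}

Adapting the terminology of Saito \cite{Sa}, we call $X$ \emph{holonomic off $Z$} if, for each irreducible invariant $V\subset X$ with $V\not\subset Z$, the fields in $\D_X$ span the tangent space of $V$ at its general point. This holds if $X\setminus Z$ consists of finitely many orbits of $\D_X$. In particular it holds whenever $Z\supset\Sing X$. Weighted homogeneity refers to positive weights.

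\begin{theorem}\label{main}
Let $X\subset(\C^n,0)$ be a germ and let $Z\subset X$ be invariant. Assume that $X$ is holonomic off $Z$, or that $X$ is weighted homogeneous and $Z=\{0\}$. Then there is an integer $c$, depending only on $X$ and $Z$, with the following property. For every $k\ge c$, every germ $Y\subset(\C^n,0)$ and every surjective homomorphism of Lie algebras
\[
\Phi\colon\D_Y\longrightarrow J^k_Z\D_X
\]
there is an automorphism $\phi$ of $(\C^n,0)$ with $\phi(X)=Y$ and $\Phi\equiv\phi^*$ modulo $I_Z^{k-c}\D$.
\end{theorem}

Say that a quotient $\mathfrak g$ of $\D_X$ \emph{determines} $X$ if every germ $Y\subset(\C^n,0)$ whose tangent algebra maps onto $\mathfrak g$ is isomorphic to $X$.

\begin{corollary}
{\rm(a)} Every singular germ $X$ is determined by $J^k_{\Sing X}\D_X$ for large $k$.

{\rm(b)} Every isolated singularity is determined by the finite dimensional Lie algebra $J^k_0\D_X$ for large $k$. The same holds for every germ without smooth factor which is holonomic off $0$ or weighted homogeneous.
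\end{corollary}

For an arbitrary germ without smooth factor the jets at the origin still suffice, but one may need all orders.

\begin{theorem}\label{all}
{\rm(a)} Let $X,Y\subset(\C^n,0)$ be germs, $X$ without smooth factor. If $\D_Y$ maps onto $J^k_0\D_X$ for every $k$, then $X$ and $Y$ are isomorphic.

{\rm(b)} The surface $(y-x)(y-2x)(y-3x)(y-(4+t)x)(y-5x)=0$ in $(\C^3,0)$ has no smooth factor and is determined by none of the algebras $J^k_0\D_X$.
\end{theorem}

\begin{comments}
(i) No assumption is made on $Y$ in Theorem \ref{main}, and $c$ is independent of $Y$. The proof does not give an explicit value of $c$. Theorem \ref{all}(b) shows that some hypothesis on $(X,Z)$ is needed. We do not claim that ours is a necessary one.

(ii) Part (b) of the Corollary covers many nonisolated singularities, for instance hypersurfaces without smooth factor which have normal crossings off $0$. By contrast, a nonisolated hypersurface singularity is never determined by a jet of its equation.

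(iii) Smooth factors have to be excluded there. If $X=X_0\times(\C,0)$ with last coordinate $t$, an ideal of finite codimension in $\D_X$ contains the simple algebra $\C[t]\partial_t$, and hence contains $[\partial_t,\D_X]=\D_X$.

(iv) The case $\fb=0$ of Proposition \ref{alg} below gives back the theorem of Hauser and M\"uller, for all $n$ and for all surjective homomorphisms $\D_Y\to\D_X$.
\end{comments}

\section{Hypersurfaces are determined at order one, but not at order zero}

Now take $Z=X$. The algebra $J^0_X\D_X$ is $\Theta(X)=\Der\OO_X$, which does not depend on the embedding. As a topological Lie algebra it determines isolated hypersurface singularities of dimension at least three \cite{HM3}. Its algebraic analogue determines normal affine varieties \cite{HM2,Si} and certain nonnormal toric ones, though not all varieties \cite{CGM}. One might hope that $\Theta(X)$ determines every reduced hypersurface. This fails by exactly one order.

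\begin{theorem}\label{hyp}
{\rm(a)} Hypersurface germs $X,Y\subset(\C^n,0)$ are isomorphic if the Lie algebras $J^1_X\D_X$ and $J^1_Y\D_Y$ are isomorphic.

{\rm(b)} Let $X\subset(\C^3,0)$ be the irreducible surface
\[
y^7+t^2x^7+x^8+t^4(x^3y^4+x^5y^3)=0 .
\]
There is an irreducible surface $Y\subset(\C^3,0)$, not isomorphic to $X$, with $\Theta(Y)\cong\Theta(X)$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We first show that $\Phi$ is close to a change of coordinates, so that $\D_Y$ may be assumed close to $\D_X$ inside $\D$. A Newton iteration then makes the two algebras equal.

Put $L=\D_X$ and $I=I_X$. Let $\fb\subset\fm$ be an ideal stable under $L$. In Theorem \ref{main} it is $I_Z$. The letter $c$ denotes constants which depend only on $X$, $\fb$ and choices made from them, never on $k$, $Y$ or $\Phi$. It may increase finitely many times in the course of a proof, and $k$ is assumed large compared with it. We use the Artin--Rees lemma in the following form: for a fixed homomorphism $u\colon M\to M'$ of finite $\OO$-modules,
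\begin{equation}\tag{AR}
u^{-1}(\fb^kM')\subset\ker u+\fb^{k-c}M .
\end{equation}
In particular, a fixed nonzero function or vector field can be cancelled from a congruence modulo $\fb^k$, at the cost of replacing $k$ by $k-c$.

\subsection*{Multiplication by functions in terms of brackets}
The idea of recovering functions from vector fields by a central polynomial, and the trace argument used to construct one, are Razmyslov's \cite{Ra}. We include a proof of the version we need.

\begin{lemma}\label{central}
There are a multilinear noncommutative polynomial $\psi(z_0,\dots,z_m)$ and a map $P\colon\D^{m+1}\to\OO$, depending only on $n$, such that
\[
\psi(\ad D_0,\dots,\ad D_m)E=P(D_0,\dots,D_m)\cdot E\qquad\text{for all }D_i,E\in\D .
\]
For every germ $X$, the values of $P$ on $\D_X^{m+1}$ span over $\C$ a nonzero ideal $\fc_X$ of $\OO$.
\end{lemma}

\begin{proof}
The constant fields, the linear fields and the fields $x_i\sum_jx_j\partial_j$ span a subalgebra $\fs\cong\mathfrak{sl}_{n+1}$ of dimension $r=n^2+2n$. Choose a basis $e_1,\dots,e_r$ of a compact form of $\fs$ such that the matrices $A_i$ of $\ad e_i$ on $\fs$ satisfy $\tr A_iA_j=-\delta_{ij}$. They are real and skew-symmetric. By Burnside's theorem their products span $M_r(\C)$.

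The Capelli polynomial
\[
C_0=\sum_\pi\operatorname{sgn}(\pi)\,v_0u_{\pi(1)}v_1\cdots u_{\pi(r^2)}v_{r^2}
\]
does not vanish on $M_r(\C)$, as one sees by substituting matrix units. Since it alternates in $r^2$ variables, we have $\sum_iC_0(\dots,au_i,\dots)=r\tr(a)\,C_0$ on $M_r(\C)$. Substitute suitable words in distinct new variables for the $u_i$ and $v_i$. This gives a multilinear polynomial $C(z_1,\dots,z_s)$ with integer coefficients such that the matrices $C_{\mathbf i}=C(A_{i_1},\dots,A_{i_s})$ are not all zero. By the trace identity, the product of $C$ with traces of words in further variables agrees on $M_r(\C)$ with a polynomial. Let $\widetilde C$ be $C$ read backwards. Write
\[
C(u^1_1,\dots,u^s_1)\,\widetilde C(v^1_1,\dots,v^s_1)\prod_{\nu=1}^s\prod_{j=2}^r\tr(u^\nu_jv^\nu_j)
\]
as a multilinear polynomial, and alternate it in each of the $2s$ blocks $u^\nu$, $v^\nu$ of $r$ variables. Call the result $\psi_1$. At $u^\nu_j=v^\nu_j=A_j$, only equal permutations of $u^\nu$ and $v^\nu$ contribute, and the value is
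\[
\pm((r-1)!)^s\sum_{\mathbf i}C_{\mathbf i}C_{\mathbf i}^{\,T}\ne0 .
\]
It commutes with $\ad\fs$, because $\fs$ acts trivially on $\Lambda^r\fs$. So it is a nonzero scalar.

Give $x^\alpha\partial_j$ the degree $|\alpha|-1$. Any $r$ distinct monomial fields have total degree at least $-n+0+n=0$. Hence, for all $D_i\in\D$, the operator $\psi_1(\ad D_1,\ad D_2,\dots)$ preserves the fields vanishing at $0$. The same holds at all nearby points. The operator is therefore $\OO$-linear, and is given by a matrix in $M_n(\OO)$. The values at $0$ of these matrices span a $GL_n$-stable subspace of $M_n(\C)$. It contains the identity, since $\fs$ contains the constant fields. So it is $\C\cdot1$ or $M_n(\C)$.

In the first case put $\psi_2=\psi_1$. In the second, take a multilinear polynomial whose values on $M_n(\C)$ are scalar and not all zero \cite{F,Ra}, and let $\psi_2$ be obtained by substituting into it copies of $\psi_1$ in disjoint variables. In both cases $\psi_2(\ad D_1,\dots,\ad D_m)$ is multiplication by a function $Q(D_1,\dots,D_m)$, where $Q$ is a nonzero multilinear differential operator with constant coefficients. Put
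\[
\psi=[z_0,\psi_2],\qquad P=D_0\bigl(Q(D_1,\dots,D_m)\bigr).
\]
As $P$ is $\OO$-linear in $D_0$, the span $\fc_X$ is an ideal. Take $0\ne h\in I_X$ of high order. At a point where $h\ne0$, the products of $h$ with polynomial fields have arbitrary jets. So $Q$ takes a nonzero value on $h\D$. This value vanishes at $0$ and is therefore not constant. A suitable $D_0=h\partial_j$ gives $P\ne0$.
\end{proof}

\begin{proposition}\label{alg}
Let $X$ be any germ, and let $\Phi\colon\D_Y\to L/(L\cap\fb^{k+1}\D)$ be a surjective homomorphism, $k\ge c$. Then $\Phi\equiv\phi^*$ modulo $\fb^{k-c}\D$ for some automorphism $\phi$ of $(\C^n,0)$.
\end{proposition}

\begin{proof}
Write $\sim$ for congruence modulo $\fb^{k-c}$. Say that $a\in\fc_Y$ \emph{corresponds} to $u\in\fc_X$ if $\Phi(aE)=u\Phi(E)$ for all $E\in\D_Y$. By Lemma \ref{central} each $a$ corresponds to some $u$. Each $u$ occurs, because $\Phi$ is onto. Fix $0\ne E_0\in L$ and choose $E_0'\in\D_Y$ mapping to its class. Fix nonzero generators $u_1,\dots,u_p$ of $\fc_X$, and let $a_i$ correspond to $u_i$.

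Let $f\in\OO$, and let $fa_i$ correspond to $w_i\in\fc_X$. Computing $\Phi(fa_ia_jE_0')$ in two ways and cancelling $E_0$ gives $w_iu_j\sim w_ju_i$. An exact solution in $\fc_X^{\oplus p}$ of the equations $w_iu_j=w_ju_i$ has the form $w_i=gu_i$, with $g$ meromorphic and $g\fc_X\subset\fc_X$. Such a $g$ lies in $\OO$, since $\OO$ is normal. By (AR) there is thus $g\in\OO$ with $w_1\sim gu_1$. Cancelling $u_1$ from $u_1\Phi(fE)=w_1\Phi(E)\sim gu_1\Phi(E)$ gives
\begin{equation}\label{semi}
\Phi(fE)\sim g\,\Phi(E)\qquad\text{for all }E\in\D_Y .
\end{equation}
The case $E=E_0'$ shows that \eqref{semi} determines $g$ up to $\sim$. Consequently $f\mapsto g$ is an algebra homomorphism $\OO\to\OO/\fb^{k-c}$, and its image contains that of $\fc_X$. Homomorphisms of analytic algebras are local and are determined by the images of the coordinates. So this one lifts to an endomorphism $\phi^*$ of $\OO$.

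Suppose that $\phi$ is not invertible. Then $\phi^*$ sends a nonzero linear form into $\fm^2$. Counting monomials, the image of $\phi^*$ in $\OO/\fm^l$ has dimension at most $l^n/(2\cdot n!)+O(l^{n-1})$. For $l=k-c$ it contains the image of $u_1\OO$, of dimension $l^n/n!+O(l^{n-1})$. This is impossible for large $k$.

Finally apply $\Phi$ to $[D,fE_0']-f[D,E_0']=D(f)E_0'$, use \eqref{semi}, and cancel $E_0$. The result is $\Phi(D)(\phi^*f)\sim\phi^*(Df)$ for all $f$, which is the assertion.
\end{proof}

\subsection*{Two lemmas}
The first is a form of the classical relation between Jacobians and traces, compare \cite{SS}.

\begin{lemma}\label{link}
Let $V$ be a germ of pure codimension $q$, let $g_1,\dots,g_q\in I_V$, and let $\delta$ be a maximal minor of their Jacobian matrix. Then there is $\sigma\in\delta+I_V$ with $\sigma I_V\subset(g_1,\dots,g_q)$.
\end{lemma}

\begin{proof}
In general linear coordinates $(t,y)\in\C^{n-q}\times\C^q$, the map $t$ is finite on $V$. The determinants $\det(\partial g/\partial y)$ in such coordinates span all maximal minors, so we may assume that $\delta$ is one of them. Write
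\[
g_i(t,y)-g_i(t,y')=\sum_ja_{ij}(t,y,y')(y_j-y_j'),\qquad\Delta=\det(a_{ij}).
\]
For an analytic germ $b(t,y,y')$, let $\tr b$ be its sum over the points $(t,y')$ of a general fibre of $V$. It is analytic in $(t,y)$ by Riemann's extension theorem. Put $\sigma=\tr\Delta$. By Cramer's rule, each $G\in\OO$ satisfies an identity
\[
\Delta\cdot\bigl(G(t,y)-G(t,y')\bigr)=\sum_ib_i\cdot\bigl(g_i(t,y)-g_i(t,y')\bigr).
\]
For $G\in I_V$ the trace gives $\sigma G=\sum(\tr b_i)g_i$. Taking $G=y_j$ shows that $\Delta$ vanishes at pairs of distinct points of a fibre. On the diagonal $\Delta=\delta$. Hence $\sigma=\delta$ on $V$.
\end{proof}

To a prime $\fp\subset\OO$ we attach a finite set $R(\fp)$ of valuations of the fraction field of $\OO/\fp$. We regard them as functions $\OO\to[0,\infty]$. If $\fb\not\subset\fp$, they are the Rees valuations of $\fb(\OO/\fp)$, that is, the orders along the components of the exceptional divisor of the normalized blowup, scaled so that $v(\fb)=1$. If $\fb\subset\fp$, we take the trivial valuation. In both cases $v(\fb)\ge1$, and
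\begin{equation}\label{rees}
v(f)\ge k\ \text{ for all }v\in R(\fp)\quad\Longrightarrow\quad f\in\fp+\fb^{k-c}.
\end{equation}
In the first case this is Rees's theorem on integral closures of powers of an ideal in an analytically unramified local ring \cite[Chapters 9 and 10]{HS}. In the second it is clear.

From now on $\fb=I_Z$, with $X$ and $Z$ as in Theorem \ref{main}. The hypothesis of that theorem enters only through the following Artin--Rees lemma for differential equations.

\begin{lemma}\label{diff}
Let $M$ be a finite $\OO/I$-module on which $L$ acts, with $D(f\nu)=D(f)\nu+fD\nu$. There is a constant $c=c(M)$ such that, for all $k\ge c$,
\[
\nu\in\fb^cM\ \text{ and }\ L\nu\subset\fb^kM\quad\Longrightarrow\quad\nu\in\fb^{k-c}M .
\]
\end{lemma}

\begin{proof}
Suppose first that $X$ is weighted homogeneous and $\fb=\fm$. The space $\fm^jM/\fm^{j+1}M$ is a quotient of $(\fm^j/\fm^{j+1})\otimes(M/\fm M)$. For large $j$ the Euler field therefore acts invertibly on it, and the assertion follows.

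Now let $X$ be holonomic off $Z$. If the assertion holds for an $L$-stable submodule $M'$ and for $M/M'$, then it holds for $M$. Indeed, we may assume $k\ge2c$. The case of $M/M'$ lets us subtract from $\nu$ an element of $\fb^{k-c(M/M')}M$ so as to get an element of $M'$. To this element we apply (AR) and the case of $M'$.

The annihilator of $M$ is $L$-stable, and so are its minimal primes $\fp$ \cite{Se}. Thus $L$ acts on the quotient of $M/\fp M$ by its $\OO/\fp$-torsion. The kernel of the map from $M$ onto this quotient has smaller length at $\fp$. By induction on the dimension of the support, and on the sum of the lengths at its components of top dimension, we may assume that $M$ is torsion-free over $B=\OO/\fp$, with $\fp\supset I$ stable under $L$. If $\fb\subset\fp$ there is nothing to prove. Otherwise let $K$ be the fraction field of $B$, and embed $M\subset B^r\subset K^r=K\otimes M$.

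Let $v\in R(\fp)$ have uniformizer $t$. At a general point of the corresponding divisor, complete $t$ to a coordinate system by elements of $K$. By holonomicity, the field $\theta=t\partial_t$ in these coordinates is a combination $\sum f_aD_a$ with $f_a\in K$ and $D_a\in L$. If $f\in K$ has order $e$ in $t$, then $\theta f-ef$ has order greater than $e$. Hence for each nonzero operator $S=\sum s_j\theta^j\in K[\theta]$,
\begin{equation}\label{ind}
v(Sf)\ge v(f)+\min_jv(s_j),\quad\text{with equality if $v(f)$ is large.}
\end{equation}
In fact equality holds unless $e$ is a root of the indicial polynomial of $S$, a nonzero polynomial over the residue field of $v$.

The operator $\nabla=\sum f_aD_a$ on $K^r$ has the form $\theta+A$ with $A\in M_r(K)$. The left module $K[\theta]^r/K[\theta]^r(\theta+A)$ has finite dimension over $K$, so each of its elements is killed by a nonzero operator. This yields nonzero $S_i\in K[\theta]$ and rows $T_i\in K[\theta]^r$ with
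\[
S_i\nu_i=T_i(\nabla\nu)\qquad\text{for all }\nu=(\nu_1,\dots,\nu_r)\in K^r .
\]
For $\nu$ as in the lemma, the $v(\nu_i)$ are large and $v(\nabla\nu)\ge k-c$. So \eqref{ind} gives $v(\nu_i)\ge k-c$. We conclude by \eqref{rees}, and by (AR) for $M\subset B^r$.
\end{proof}

\subsection*{The iteration}
Call a germ $Y$ \emph{$k$-close} to $X$ if $\D_Y+\fb^k\D=L+\fb^k\D$. By Proposition \ref{alg} it remains to treat such germs. The iteration below is in the spirit of Hironaka \cite{H} and Elkik \cite{E}. Here, however, we are not given equations of $Y$ close to those of $X$, and $X$ may be singular off $Z$. Minors of vector fields will deal with the first point, and Lemma \ref{diff} with the second.

Fix generators $D_a$ of the module $L$. Let $\fp$ be the ideal of a component of $X$, of dimension $d$ and codimension $q$. Let $g_1^0,\dots,g_s^0$ be the minors of size $d+1$ of the matrix $(D_ax_i)$. They generate an ideal $F_\fp$ which is $L$-stable, by the Leibniz rule and $[L,L]\subset L$. By coherence, $L$ generates the module of tangent fields at each point near $0$. At a smooth point, in coordinates where $X=\{y=0\}$, this module is generated by the $\partial_{t_i}$ and the $y_i\partial_{y_j}$. It follows that some minor of size $d$ lies outside $\fp$, and that
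\begin{equation}\label{gen}
F_\fp\OO_\fp=\fp\OO_\fp .
\end{equation}

Let $Y$ be $k$-close to $X$, and let $I'_e$ be the ideal of the union of its components of dimension $e$ (so $I'_e=\OO$ if there are none). Choose $D_a'\in\D_Y$ congruent to $D_a$ modulo $\fb^k\D$, and let $g_i$ be the minors of $(D_a'x_i)$ corresponding to the $g_i^0$. Then
\begin{equation}\label{minors}
g_i\in I'_d,\qquad g_i\equiv g_i^0\pmod{\fb^k}.
\end{equation}

\begin{lemma}\label{quad}
In this situation $I'_d\cap\fb^k\subset\fp+\fb^{2k-c}$.
\end{lemma}

\begin{proof}
Fix $v\in R(\fp)$. We claim that $v(I'_e)\le c$ for $e\ne d$. It is enough to find an element of $I'_e$ congruent modulo $\fb^{k-c}$ to a fixed element outside $\fp$. For $e<d$, take a suitable minor of size $d$ of $(D_a'x_i)$.

Let $e>d$. Fix $h_1,\dots,h_q\in I$ and linear coordinates $(t,y)\in\C^d\times\C^q$ with $\det(\partial h/\partial y)\notin\fp$. Approximate $h_i\partial_1,\dots,h_i\partial_n$ by elements of $\D_Y$ and take their determinant. This gives $H_i\in I_Y$ with $H_i\equiv h_i^n$ modulo $\fb^k$. Put $\mu=n^q$ and $U=\C[\eta_1,\dots,\eta_q]/(\eta)^{\mu+1}$. For a point $p$ near $0$ consider the linear map
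\[
U^q\to U,\qquad(u_i)\mapsto\sum u_i\,H_i\bigl(p+(0,\eta)\bigr).
\]
Its matrix entries are constant multiples of derivatives of the $H_i$ at $p$, of order at most $\mu$. If $p$ lies on a component of $Y$ of dimension $e$, then $\eta=0$ is a nonisolated common zero, and the corank is at least $\mu+1$. So the minors of size $\dim U-\mu$, as functions of $p$, lie in $I'_e$. If the $H_i$ are replaced by the $h_i^n$, the corank at a general point of the zero set of $\fp$ is at most $\mu$, and one of these minors lies outside $\fp$. This proves the claim.

By \eqref{ann}, and (AR) for the map $\OO\to(\D/L)^n$, $g\mapsto(g\partial_i)$, we have $I_Y\subset I+\fb^{k-c}$. As $\prod_eI'_e\subset I_Y$, the claim implies $v(I'_d)\ge k-c$.

By \eqref{gen} we may assume that $g_1^0,\dots,g_q^0$ have a maximal Jacobian minor $\delta^0\notin\fp$. Let $\delta$ be the same minor for $g_1,\dots,g_q$, and take $\sigma\in\delta+I'_d$ as in Lemma \ref{link}. Then $v(\sigma)=v(\delta)=v(\delta^0)\le c$. For $G\in I'_d\cap\fb^k$ write $\sigma G=\sum_{i\le q}a_ig_i$. Differentiating gives
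\[
\sum_ia_i\,\partial_jg_i=\partial_j(\sigma G)-\sum_ig_i\,\partial_ja_i ,
\]
and the right side has valuation at least $k-1$. By Cramer's rule $v(a_i)\ge k-c$. Since $v(g_i)\ge k$, we obtain $v(G)\ge2k-c$. Now apply \eqref{rees}.
\end{proof}

\begin{proposition}\label{newton}
If $Y$ is $k$-close to $X$ and $k$ is large, there is an automorphism $\phi\equiv\mathrm{id}$ modulo $\fb^{k-c}$ such that $\phi^{-1}(Y)$ is $(2k-c)$-close to $X$.
\end{proposition}

\begin{proof}
Let $N=\bigoplus_\fp\Hom_\OO(F_\fp,\OO/\fp)$, summed over the components of $X$. It plays the role of the normal module, and $L$ acts on it by $(D\nu)(g)=D(\nu(g))-\nu(Dg)$. A field $\xi\in\D$ defines $\xi^\perp\in N$ by $g\mapsto\xi(g)$, and $D\xi^\perp=[D,\xi]^\perp$. By \eqref{gen} the kernel of $\xi\mapsto\xi^\perp$ is $L$. Put $M=N/\D^\perp$.

Fix $\fp$. If $\sum r_ig_i^0=0$ in $\OO$, then $\sum r_ig_i\in I'_d\cap\fb^k$ by \eqref{minors}. By Lemma \ref{quad}, the vector $(g_i)\in(\OO/\fp)^s$ therefore satisfies all relations among the $g_i^0$ modulo $\fb^{2k-c}$. By (AR) there is $\nu_\fp\in\Hom_\OO(F_\fp,\OO/\fp)$ with
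\[
\nu_\fp(g_i^0)\equiv g_i\pmod{\fp+\fb^{2k-c}} .
\]
Put $\nu=(\nu_\fp)\in N$. As $g_i\in\fp+\fb^k$, (AR) also gives $\nu\in\fb^{k-c}N$.

Consider any $D\in L$ and $D'\in\D_Y$ with $\varepsilon=D'-D\in\fb^k\D$. Write $Dg_i^0=\sum_la_{il}g_l^0$. Then $D'g_i-\sum_la_{il}g_l$ lies in $I'_d\cap\fb^k$. By Lemma \ref{quad} we have, modulo $\fp+\fb^{2k-c}$,
\[
0\equiv Dg_i-\sum_la_{il}g_l+\varepsilon(g_i)\equiv(D\nu_\fp)(g_i^0)+\varepsilon(g_i^0).
\]
Hence, by (AR),
\begin{equation}\label{inv}
D\nu+\varepsilon^\perp\in\fb^{2k-c}N .
\end{equation}
Every $D\in L$ occurs in such a pair. So Lemma \ref{diff} shows that the class of $\nu$ in $M$ lies in $\fb^{2k-c}M$. In other words $\nu\equiv\xi^\perp$ modulo $\fb^{2k-c}N$ for some $\xi$. By (AR) we may choose $\xi\in\fb^{k-c}\D$. Now \eqref{inv} says that $([D,\xi]+\varepsilon)^\perp\in\fb^{2k-c}N$. Therefore $[D,\xi]+\varepsilon\in L+\fb^{2k-c}\D$.

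Define $\phi$ by $\phi^*x_i=x_i-\xi(x_i)$. Taylor's formula gives
\[
\phi^*D'\equiv D+\varepsilon+[D,\xi]\pmod{\fb^{2k-c}\D}.
\]
Every $D'\in\D_Y$ occurs in a pair as well. Thus $L'=\phi^*\D_Y$ satisfies
\[
L'\subset L+\fb^{2k-c}\D,\qquad L\subset L'+\fb^{k-c}\D .
\]
For $L_1=L\cap(L'+\fb^{2k-c}\D)$ these inclusions give $L=L_1+(L\cap\fb^{k-c}\D)$. By (AR) the last term lies in $\fm L$. So $L=L_1$ by Nakayama's lemma, as required.
\end{proof}

We can now finish the proof of Theorem \ref{main}. By Proposition \ref{alg}, after a change of coordinates and after lowering $k$ by a constant, $Y$ is $k$-close to $X$ and $\Phi(D)\equiv D$ modulo $\fb^k\D$. Apply Proposition \ref{newton} repeatedly. Its constant is the same at every step, so the orders $k,\ 2k-c,\dots$ tend to infinity. The composed automorphisms converge $\fm$-adically to an automorphism of $\widehat\OO$. It is congruent to the identity modulo $\fb^{k-c}\widehat\OO$ and carries $\widehat\OO\D_Y$ onto $\widehat\OO L$. Annihilators commute with completion, so by \eqref{ann} it carries $I_Y\widehat\OO$ onto $I\widehat\OO$.

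Let $b_\mu$, $G_i$ and $h_j$ generate $\fb^{k-c}$, $I_Y$ and $I$. We have found a formal solution $(u_\mu,A_{ij},B_{ji})$ of the analytic equations
\[
G_i\Bigl(x+\sum b_\mu u_\mu\Bigr)=\sum_jA_{ij}h_j,\qquad
h_j=\sum_iB_{ji}\,G_i\Bigl(x+\sum b_\mu u_\mu\Bigr).
\]
By Artin's theorem \cite{A}, a formal solution of analytic equations can be approximated to any order by convergent ones. For a convergent solution, $\phi(x)=x+\sum b_\mu u_\mu$ has the required properties. \qed

\section{Proof of Theorem \ref{all}}

For (a), Proposition \ref{alg} with $\fb=\fm$ gives, for every $k$, an automorphism making $Y$ $k$-close to $X$. Apply \eqref{ann} and (AR) as in the proof of Lemma \ref{quad}, now to both $X$ and $Y$. We find that for every $l$ some automorphism of $\OO/\fm^l$ carries the image of $I_Y$ onto that of $I_X$. The set $T_l$ of these automorphisms is a coset of an algebraic group. The images in $T_l$ of the $T_{l'}$, $l'\ge l$, are therefore Zariski closed, and they stabilize. So $\varprojlim T_l\ne\emptyset$. Thus $X$ and $Y$ are formally isomorphic, and by Artin's theorem they are isomorphic.

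For (b), write $X$ as the union of the surfaces $y=\lambda_i(t)x$, $i=1,\dots,5$. Given $k$, define $Y$ by replacing $\lambda_5=5$ with $5+t^{k+2}$. Along the singular locus, the tangent planes of four components of $X$ have constant cross ratio. No four components of $Y$ have this property. Hence $X\not\cong Y$.

Both tangent algebras are homogeneous for the degree in $x,y$. Let $\tau$ be a form of degree $e$ in $x,y$, and let $\alpha,\beta$ be forms of degree $e+1$, with coefficients in $\C\{t\}$. Here $e\ge-1$. The field $\tau\partial_t+\alpha\partial_x+\beta\partial_y$ is tangent if and only if
\[
\beta(1,\lambda_i)-\lambda_i\,\alpha(1,\lambda_i)=\lambda_i'\,\tau(1,\lambda_i),\qquad i=1,\dots,5 .
\]
The left sides are the values at the $\lambda_i$ of an arbitrary polynomial of degree at most $e+2$, and $(\lambda_1',\dots,\lambda_4')=(0,0,0,1)$. So at every $t$ near $0$ this linear system has rank $2$ for $e=-1$, rank $4$ for $e=0$, and rank $5$ for $e\ge1$. For the last case, take $\tau$ vanishing at $(1,\lambda_5)$ but not at $(1,\lambda_4)$. The cases $e=-1,0$ also show that all tangent fields vanish at $0$.

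Since the rank is constant, every solution modulo $t^{k+1}$ lifts to a solution. The systems for $X$ and $Y$ agree modulo $t^{k+1}$. Therefore $J^k_0\D_X=J^k_0\D_Y$. \qed

\section{Proof of Theorem \ref{hyp}}

In (a) we may assume $n\ge2$. Let $I_X=(f)$, let $A=\OO_X$, and let $K$ be the total ring of fractions of $A$. We reconstruct $A$ from the Lie algebra $\D_X/f^2\D$. Its ideal $\fn=f\D/f^2\D$ is the module $A^n$ with the bracket
\[
[u,v]=u(f)v-v(f)u .
\]
It is solvable, and the quotient is $\Theta(X)$. If $D$ lies in an abelian ideal of $\Theta(X)$, then $D^2(g)D=[D,[D,gD]]=0$ for all $g\in A$. On a component where $D\ne0$ this gives $D^2=0$, hence $2D(g)^2=D^2(g^2)=0$, a contradiction. So $D=0$, and $\fn$ is the largest solvable ideal.

Consider the centroid of $\fn$, the algebra of linear maps $\lambda$ with $\lambda[u,v]=[\lambda u,v]=[u,\lambda v]$. It contains $A$. Choose independent constant fields $u_1,u_2$ with $u_i(f)$ invertible in $K$. The centralizer of $u_i$ in $K^n$ is $Ku_i$. For $\lambda$ in the centroid it follows that $\lambda u_i=b_iu_i$ with $b_i\in K$, and then that $\lambda v-b_iv\in Ku_i$ for all $v$. Hence $b_1=b_2$, and $\lambda$ is multiplication by $b_1$. Since it preserves $A^n$, we have $b_1\in A$. So the centroid is $A$, which proves (a).

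For (b), let $f$ be the given polynomial. It is irreducible in $\OO$, because $y^7+x^8$ is. Put $A=\OO/(f)$ and $\fq=(x,y)A$. Write $f=y^7+x^2h$ with $h\in(x,y)^5$. The fraction $w=y^6/x$ satisfies
\[
xw=y^6,\qquad yw=-xh,\qquad w^2=-y^5h .
\]
Thus $w\fq\subset\fq^6$ and $w^2\in\fq^{10}$. So $B=A+\C\{t\}w$ is an analytic domain, and the $\fq^j$, $j\ge1$, are ideals of $B$. For $s\in\C$ put
\[
y_s=y+sw,\qquad A_s=\C\{x,t\}[y_s]\subset B,\qquad\fq_s=(x,y_s)A_s .
\]
Then $A_s$ is the local ring of an irreducible surface $X_s\subset(\C^3,0)$, and $X_0=X$. We show that $\Theta(X_s)$ is independent of $s$, while $X_s\not\cong X$ for small $s\ne0$.

For $a+b\ge2$ we have $x^ay_s^b\equiv x^ay^b$ modulo $\fq^{a+b+4}$. Hence $\fq^j=\fq_s^j+\fq^l$ for all $l\ge j\ge2$. As $B$ is finite over $A_s$, Krull's intersection theorem gives
\begin{equation}\label{same}
\fq_s^j=\fq^j\qquad\text{for }j\ge2 .
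\end{equation}
In particular $A_s$ and $A$ have the same fraction field. So $X_s$ is defined by the characteristic polynomial $f_s$ of $y_s$ over $\C\{x,t\}$, a Weierstrass polynomial of degree $7$ depending polynomially on $s$. Moreover $f(x,y_s,t)\in\fq^{11}=\fq_s^{11}$. Therefore some $F\equiv f$ modulo $(x,y)^{11}$ vanishes on $X_s$. Being of order $7$ in $y$, it is a unit multiple of $f_s$.

Let $D=\tau\partial_t+\alpha\partial_x+\beta\partial_y$ be tangent to $X_s$, say $DF=7\mu F$. Then
\begin{equation}\label{syz}
\tau F_t+(\alpha-\mu x)F_x+(\beta-\mu y)F_y+\mu\,(xF_x+yF_y-7F)=0 .
\end{equation}
With respect to $x,y$, the four functions $F_t$, $F_x$, $F_y$ and $xF_x+yF_y-7F$ have the initial forms $u_t$, $u_x$, $u_y$ and $v$, where
\[
u=y^7+t^2x^7+t^4x^3y^4,\qquad v=x^8+t^4x^5y^3 .
\]
Consider the ideal which these forms generate over the fraction field of $\C\{t\}$. It contains $x^3y^4$, since $7tu_t-2xu_x=22t^4x^3y^4$. Using $xu_x$, $yu_y$, $v$, $x^2u_y$ and $y^2u_x$ in turn, we see that it contains $x^7$, $y^7$, $x^5y^3$, $x^2y^6$ and $x^6y^2$. So it contains all nine monomials of degree $8$. The four forms have just $2+3+3+1=9$ monomial multiples of degree $8$. Hence they satisfy no nontrivial relation of degree at most $8$. Each of the four terms of \eqref{syz} thus lies in $(x,y)^9$, and $\tau,\alpha,\beta\in(x,y)^2$.

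By \eqref{same}, every derivation $D$ of $A_s$ therefore maps $A_s$ into $\fq^2$ and $\fq^6$ into $\fq^7$. Its extension to the fraction field satisfies
\[
xD(w)=D(y^6)-wD(x)\in\fq^7=x\fq^6 .
\]
As $B=A_s+\C\{t\}w$, it follows that $D(B)\subset\fq^2$. Conversely, a derivation of $B$ with values in $\fq^2$ preserves $A_s\supset\fq^2$. Hence
\[
\Theta(X_s)=\{D\in\Der B,\ D(B)\subset\fq^2\}\qquad\text{for all }s .
\]

Finally, differentiate $f_s(x,y+sw,t)=0$ at $s=0$. The derivative $\dot f$ of $f_s$ equals $-w\,\partial_yf$ in $A$, and so
\[
\dot f\equiv7y^5x^6(t^2+x)\pmod{(f,t^3)} .
\]
On the other hand,
\[
(f,\partial_xf,\partial_yf,\partial_tf,t^3)=\bigl(y^6,\ tx^7,\ x^6(7t^2+8x),\ t^3\bigr).
\]
This ideal does not contain $\dot f$, because $t^2+x\notin(tx,\,7t^2+8x,\,t^3)$. So $\dot f\notin(f,\partial_xf,\partial_yf,\partial_tf)+\fm^l$ for some $l$. The orbit of $f$ in $\OO/\fm^l$ under coordinate changes and multiplication by units is a locally closed submanifold, whose tangent space at $f$ lies in the image of $(f,\partial_xf,\partial_yf,\partial_tf)$. The curve $s\mapsto f_s$ is not tangent to this orbit, and so lies outside it for small $s\ne0$. For such $s$, the surface $Y=X_s$ is not isomorphic to $X$. \qed

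\end{document}
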